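\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dom}{{\rm dom}}

\begin{document}
\title{Flows of Banach space valued vector fields on Wiener space:
a short proof and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorem of Mayer-Wolf and Zakai on the flows generated by $W$-valued vector
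fields on an abstract Wiener space $(W,H,\mu)$ is reconsidered. It measures the
gradient of one part of the field in $L(H)$ and that of the other part in $L(W)$.
Two examples show that, as stated, both its existence and its uniqueness assertions
are false. The theorem becomes true if one norm is used for both parts, and if
uniqueness is asserted among flows with $L^p$ densities. This version is given a
short proof, valid for every norm between those of $H$ and $W$, in which existence
and uniqueness follow from a single application of Mazur's lemma.
\end{abstract}

\noindent{\sc Key Words:} Abstract Wiener Space, Divergence, Quasiinvariant Flows.

\section{Introduction}

Sobolev vector fields on Wiener space are in general not continuous, and their
flows have to be obtained by approximation. For Cameron--Martin valued fields with
exponentially integrable gradient and divergence this was done by Cruzeiro
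\cite{Cru}, and under weaker assumptions in \cite{P}, \cite{BM} and \cite{UZ}.
Rotations of Wiener space lead to fields with values in $W$ (\cite{HUZ}). The main
result on flows of Mayer-Wolf and Zakai \cite[Theorem~5.3]{MZ} combines the two
situations. It concerns $v=u+B$, where $u$ is $H$-valued, $B$ is $W$-valued and
divergence free, and the operator norms of $\nabla u$ on $H$ and of $\nabla B$ on
$W$ are exponentially integrable. (We quote the arXiv version of \cite{MZ}
throughout.)

That theorem cannot be proved as it stands. A field satisfying all its hypotheses
may generate no flow, and another such field generates two. These defects are
distinct from the ones treated in the corrigendum \cite{MZc}. In this paper we
(a) give a short proof of the theorem with two amendments, namely that both
gradients are measured in the same norm and that uniqueness is claimed among flows
whose densities are bounded in some $L^p$, $p>1$, for short times, and (b) show
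that neither amendment can be omitted. No other hypothesis is added. The common
norm may be any norm between those of $H$ and $W$, continuity in time is not
needed, and the bound on the densities is slightly improved.

The proof in \cite{MZ} compares two finite dimensional flows through a family of
interpolating fields, which requires the approximating fields to converge in the
norm used in Gronwall's lemma. Uniqueness is then argued separately. The other
established method, that of Ambrosio and Figalli \cite{AF}, works with commutator
estimates, renormalized solutions and measures on path space, under
Hilbert--Schmidt assumptions on the gradient. None of this is needed here. A
coordinate of the $n$-th approximating flow is a first integral of $v$ up to an
error. Apart from a negligible term, this error is bounded by Poincar\'e's
inequality and has conditional mean zero given the first $n$ coordinates. It
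therefore tends to zero \emph{weakly}, and convex combinations yield first
integrals with an arbitrarily small error. These show at once that the
approximating flows converge and that there is no other flow with $L^p$ densities.

The approximating fields and the use of Jensen's inequality to bound densities go
back to \cite{Cru}, and Lemma~\ref{apriori} is a pathwise version of an estimate
in \cite{UZ} and \cite{MZ}. Testing against solutions of approximating transport
equations is the classical duality method. Its closest infinite dimensional
instances known to us are \cite{BDRS} and the dense range criterion of \cite{DFR},
both of which concern uniqueness for continuity equations. What we have not found
in earlier work is the weak convergence argument of Lemma~\ref{key}, and the two
examples. The first example borrows from Aizenman \cite{A} and Depauw \cite{D} the
idea of merging trajectories through infinitely many scales.

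Section~\ref{prelim} fixes the notation and lists the standard facts to be used.
The theorem is stated and proved in Section~\ref{flows}, without appeal to any
result of \cite{MZ}. Section~\ref{examples} contains the counterexamples.

\section{Preliminaries}\label{prelim}

\subsection{Notation and Generalities}

Let $(W,H,\mu)$ be an abstract Wiener space, so that $W^*\subset H\subset W$, and
fix an orthonormal basis $\{e_i\}$ of $H$ contained in $W^*$. We write
$w^i=\lip e_i,w\rip$ for $w\in W$, and $x_i(\om)=\om^i$. Further,
$\pi_nw=\sum_{i\le n}w^ie_i$, $W_n=\pi_nW$, $\mu_n$ is the law of $\pi_n$, and
$E_n$ is the conditional expectation given $\pi_n$. Functions on $W_n$ are
regarded as functions on $W$ through $\pi_n$.

The spaces $\DD_{1,1}$ and $\DD_{1,1}(H)$ are the usual Sobolev spaces, and
$\DD^W_{1,1}(W)$ is the completion of the smooth cylindrical $W$-valued maps under
$E\|F\|_W+E\|\nabla F\|_{L(W)}$. A map $v\in L^1(\mu;W)$ belongs to $\dom_1\delta$
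if there is a $\delta v\in L^1(\mu)$ such that
\begin{equation}\label{div}
 E\lip\nabla\Phi,v\rip=E\,\Phi\,\delta v
\end{equation}
for all $\Phi=\varphi(\lip l_1,\cdot\rip,\dots,\lip l_k,\cdot\rip)$ with
$l_j\in W^*$ and $\varphi\in C_b^\infty$. If all the $v^i$ are in $\DD_{1,1}$, then
$\pi_n\nabla v$ denotes the operator $h\mapsto\sum_{i\le n}(\nabla v^i,h)_He_i$
on $H$.

A norm $\|\cdot\|_Z$ on $H$ will be called {\bf intermediate} if
$C^{-1}\|h\|_W\le\|h\|_Z\le C|h|_H$ for some $C$. The corresponding operator norm,
which may be infinite, is $\|\cdot\|_{L(Z)}$. The extreme cases are $Z=H$ and
$Z=W$.

Throughout, $I$ is a compact interval, time dependent objects are taken jointly
measurable, and $\|\cdot\|_q$ is the $L^q$ norm for $\mu$ or ${\rm leb}\times\mu$.
A field $v\in L^1(I\times W;W)$ is {\bf representable} if $\pi_nv\to v$ in this
space. We shall use the following facts.
\begin{itemize}
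\item[(a)] (It\^o--Nisio, \cite{LT}) $\pi_n\om\to\om$ a.s. and in $L^q(\mu;W)$,
 $q<\infty$.
\item[(b)] (Poincar\'e's inequality, \cite{Pi}) For $F\in\DD_{1,1}$ and
 $2\le q<\infty$, $E|F-EF|^q\le C_qE|\nabla F|_H^q$. Applied in the variables
 $x_{n+1},x_{n+2},\dots$, this gives $E_n|F-E_nF|^q\le C_qE_n|\nabla F|^q_H$.
\item[(c)] (Mazur) A weakly null sequence in a Banach space has convex
 combinations of arbitrarily small norm.
\item[(d)] (\cite{SY}) If jointly measurable processes converge in probability for
 each value of the parameter, the limit has a jointly measurable version.
\end{itemize}

\subsection{Finite Dimensional Flows}\label{fidi}

Let $\eta_t(x)$ be a field on $W_n$ which is smooth in $x$. Assume that $\eta$ and
its $x$-derivatives are bounded, locally in $x$, by integrable functions of $t$,
and that $|(x,\eta_t(x))_H|\le\kappa(t)(1+|x|_H^2)$ with $\kappa\in L^1(I)$. Then
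no trajectory explodes, and $\eta$ generates a flow $X_{s,t}$ of diffeomorphisms.
Here $\delta\eta=(x,\eta)_H-{\rm tr}\nabla\eta$, and by Liouville's formula the law
of $X_{s,t}$ has the $\mu_n$-density $\exp\int_s^t\delta\eta_r(X_{t,r})\,dr$.
Gronwall's lemma gives, for any norm on $W_n$,
\begin{equation}\label{gronwall}
 \|\nabla X_{s,t}\|\le\exp\Big|\int_s^t\|\nabla\eta_r(X_{s,r})\|\,dr\Big|.
\end{equation}
Finally, if $y$ is an absolutely continuous path in $W_n$, differentiating
$r\mapsto X_{r,t}(y_r)$ yields the Alekseev--Gr\"obner formula (\cite{Al})
\begin{equation}\label{AG}
 y_t-X_{s,t}(y_s)=\int_s^t\nabla X_{r,t}(y_r)\big(\dot y_r-\eta_r(y_r)\big)\,dr.
\end{equation}

\section{Existence and uniqueness of the flow}\label{flows}

\begin{definition}\label{flowdef}
A jointly measurable family $T_{s,t}:W\to W$, $s,t\in I$, is a {\bf flow}
generated by $v$ if
\begin{itemize}
\item[\rm (i)] for each $s$, almost surely,
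 $T_{s,t}(\om)=\om+\int_s^tv_r(T_{s,r}(\om))\,dr$ for all $t$;
\item[\rm (ii)] for each $r,s,t$, $T_{r,t}=T_{s,t}\circ T_{r,s}$ a.s.;
\item[\rm (iii)] for each $s,t$, the law of $T_{s,t}$ has a density
 $\Lambda_{s,t}$ with respect to $\mu$.
\end{itemize}
The flow is {\bf regular} if $\sup_{|t-s|\le\tau}E\Lambda_{s,t}^p<\infty$ for some
$p>1$ and $\tau>0$. Two flows are identified if they agree a.s. for each $s,t$.
\end{definition}
As in the construction of \cite{MZ}, the exceptional set in (i) may depend on $s$.

\begin{theorem}\label{main}
Let $v$ be representable, with $v_t\in\dom_1\delta$ and $v^i_t\in\DD_{1,1}$ for
all $t$ and $i$. Assume that for some intermediate norm and some $\theta>0$
\begin{equation}\label{Gamma}
 \Gamma:=\sup_nE\int_I\exp\theta\big\{\|\pi_n\nabla v_t\|_{L(Z)}
 +|\delta v_t|\big\}\,dt<\infty .
\end{equation}
Then $v$ generates exactly one regular flow. Its densities are
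\begin{equation}\label{density}
 \Lambda_{s,t}=\exp\int_s^t\delta v_r(T_{t,r})\,dr,
\end{equation}
and
\begin{equation}\label{bound}
 E\Lambda_{s,t}^p\le1+\frac{p-1}{\theta}\,\Gamma
 \qquad\text{whenever } p>1,\ |t-s|\le\theta/p .
\end{equation}
\end{theorem}

To compare this with \cite{MZ}, call $v$ {\bf decomposable} if it is
representable, $v_t\in\dom_1\delta$, and $v_t=u_t+B_t$ with $u_t\in\DD_{1,1}(H)$,
$B_t\in\DD^W_{1,1}(W)$ and $\delta B_t=0$. Set
\begin{align*}
 \Gamma^u_Z&=\sup_nE\int_I\exp\theta\big\{\|\pi_n\nabla u_t\|_{L(Z)}
 +|\delta u_t|\big\}\,dt,\\
 \Gamma^B_Z&=\sup_nE\int_I\exp\theta\|\pi_n\nabla B_t\|_{L(Z)}\,dt .
\end{align*}
For $Z=H$ the supremum amounts to deleting $\pi_n$. Theorem~5.3 of \cite{MZ}
assumes that $v$ is decomposable and that
\begin{equation}\label{mixed}
 \Gamma^u_H<\infty\quad\text{and}\quad\Gamma^B_W<\infty
 \qquad\text{for some }\theta>0 .
\end{equation}
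It asserts that there is a flow satisfying \eqref{density}, that
$E\Lambda^p_{s,t}\le e^{1/p}\big(1+\frac{2p-2}{\theta}
\sqrt{\Gamma_H^u\Gamma_W^B}\big)$ for $|t-s|<\theta/2p$, and that the flow is
unique if $t\mapsto v_t$ is a.s. continuous. The amended statement is the
following.

\begin{corollary}\label{cor}
If $v$ is decomposable and $\Gamma^u_Z,\Gamma^B_Z<\infty$ for one and the same
intermediate norm, then $v$ generates exactly one regular flow. It satisfies
\eqref{density}, and
$E\Lambda^p_{s,t}\le1+\frac{2p-2}{\theta}\sqrt{\Gamma_Z^u\Gamma_Z^B}$ for $p>1$,
$|t-s|\le\theta/2p$.
\end{corollary}
\pf By the Cauchy--Schwarz inequality, \eqref{Gamma} holds with $\theta/2$ in
place of $\theta$ and with $\Gamma\le\sqrt{\Gamma_Z^u\Gamma_Z^B}$. \qed

\begin{remarks}\rm
(a) When $B=0$ (take $Z=H$) or $u=0$ (take $Z=W$), the hypotheses of the corollary
are exactly those of \cite{MZ}.

\noindent(b) Even for $Z=H$, Theorem~\ref{main} does not require $v$ to be
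$H$-valued or $\nabla v$ to be compact.

\noindent(c) By Lemma~\ref{apriori} below, a flow satisfying \eqref{density} is
regular. Uniqueness thus holds in particular among all such flows. If
$\delta v=0$, the regular flow preserves $\mu$.
\end{remarks}

We begin with an estimate which will control both the densities and the
derivatives of the approximating flows.

\begin{lemma}\label{apriori}
Let $T$ satisfy {\rm(ii)}, {\rm(iii)} and \eqref{density} for some field $v$. Fix
$s$, let $g\ge|\delta v|$, and suppose that
$L_t:=|\int_s^tg_r(T_{s,r})\,dr|$ is a.s. finite for all $t$. Then
\begin{equation}\label{weight}
 E\big[e^{-L_t}\phi(T_{s,t})\big]\le E\phi
 \qquad\text{for all measurable }\phi\ge0,
\end{equation}
and for $p>1$, $|t-s|\le\theta/p$,
\begin{equation}\label{moment}
 E\Lambda_{s,t}^p\le Ee^{(p-1)L_t}
 \le1+\frac{p-1}{\theta}\,E\int_Ie^{\theta g_r}\,dr .
\end{equation}
\end{lemma}
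\pf By (ii) and \eqref{density},
$\Lambda_{s,t}(T_{s,t})=\exp\int_s^t\delta v_r(T_{s,r})\,dr\le e^{L_t}$. Since
$E\phi=E(\phi/\Lambda_{s,t})(T_{s,t})$ and
$E\Lambda_{s,t}^p=E\Lambda^{p-1}_{s,t}(T_{s,t})$, this gives \eqref{weight} and the
first inequality in \eqref{moment}.

For the second, we may assume that $s<t$ and that the right hand side is finite.
Put $A_r=1+\frac p\theta\int_s^re^{\theta g_\sigma(T_{s,\sigma})}d\sigma$, which is
a.s. finite by \eqref{weight}. Extend $g_\sigma(T_{s,\sigma})$ by zero from $[s,r]$
to an interval of length $\theta/p$. Jensen's inequality on that interval gives
$e^{pL_r}\le A_r$. Hence, path by path,
\begin{align*}
 e^{(p-1)L_t}\le A_t^{1-1/p}
 &=1+\frac{p-1}{\theta}\int_s^tA_r^{-1/p}e^{\theta g_r(T_{s,r})}\,dr\\
 &\le1+\frac{p-1}{\theta}\int_s^te^{-L_r}e^{\theta g_r(T_{s,r})}\,dr .
\end{align*}
Take expectations and apply \eqref{weight}. \qed

\noindent{\bf Proof of Theorem~\ref{main}}\quad
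Constants denoted by $C$ never depend on $n$ or $m$.

\medskip\noindent{\it The approximating flows.}
The functions $g_n=\|\pi_n\nabla v\|_{L(Z)}+|\delta v|$ are bounded in every
$L^q(I\times W)$, $q<\infty$. For $\xi\in W_n$ let
$\|\xi\|_*=\sup\{(\xi,z)_H:\ z\in W_n,\ \|z\|_Z\le1\}$. Since
$\|\cdot\|_Z\le C|\cdot|_H$, we have $|\xi|_H\le C\|\xi\|_*$ and
\begin{equation}\label{scalar}
 |\nabla\lip\xi,v_t\rip|_H=\sup_{|h|_H\le1}(\xi,\pi_n\nabla v_t\,h)_H
 \le C\|\xi\|_*\,g_{n,t}.
\end{equation}
Taking $\Phi=k\sin(x_i/k)$ in \eqref{div} and letting $k\to\infty$ gives
$Ev^i_t=E\,x_i\delta v_t$ for a.e. $t$. Together with \eqref{scalar} and (b), this
shows that each $v^i$ lies in every $L^q(I\times W)$, $q<\infty$.

For $c=c_n\in(0,1)$ define
\[
 Q_nF(x)=\int_{W_n}(E_nF)\big(cx+\sqrt{1-c^2}\,y\big)\,\mu_n(dy),
 \qquad v_{n,t}=c\,Q_n\pi_nv_t .
\]
The operator $Q_n$ is Markovian and symmetric, and
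$\nabla Q_n=c\,Q_n\pi_n\nabla$. It follows from this and \eqref{div} that
$\delta v_n=Q_n\delta v$ and $\nabla v_n=c^2Q_n(\pi_n\nabla v)$ on $W_n$. Giving
$W_n$ the norm $\|\cdot\|_Z$, we obtain from Jensen's inequality
\begin{equation}\label{Gn}
 \|\nabla v_n\|+|\delta v_n|\le Q_ng_n,\qquad
 E\int_Ie^{\theta Q_ng_{n,t}}\,dt\le\Gamma .
\end{equation}
Choose $c_n$ so close to $1$ that
\begin{equation}\label{choice}
 \big\|\,|v_n-E_n\pi_nv|_H\big\|_n+\|\delta v_n-E_n\delta v\|_n\le1/n .
\end{equation}
By martingale convergence, $v_n^i\to v^i$ and $\delta v_n\to\delta v$ in every
$L^q(I\times W)$, $q<\infty$.

The field $v_n$ meets the requirements of Subsection~\ref{fidi} (we set it equal
to zero on a null set of times if necessary). Indeed, the Mehler kernel with
respect to $\mu_n$ is
$(1-c^2)^{-n/2}\exp\big\{\frac{|x|^2}2-\frac{|x-cy|^2}{2(1-c^2)}\big\}$. So
$v_{n,t}$ and its derivatives are locally bounded by multiples of $E\|v_t\|_W$,
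and
\[
 e^{\theta Q_ng_{n,t}(x)}\le Q_ne^{\theta g_{n,t}}(x)
 \le(1-c^2)^{-n/2}e^{|x|^2/2}\,Ee^{\theta g_{n,t}} .
\]
On taking logarithms,
$|(x,v_n)_H|=|\delta v_n+{\rm tr}\nabla v_n|\le n\,Q_ng_n
\le\kappa_n(t)(1+|x|^2)$ with $\kappa_n\in L^1(I)$.

Let $X^n$ be the flow of $v_n$ on $W_n$, and let
$T^n_{s,t}(\om)=X^n_{s,t}(\pi_n\om)+\om-\pi_n\om$. This is a flow generated by
$v_n$ on $W$, whose densities $\Lambda^n_{s,t}$ are given by \eqref{density} with
$v_n$ in place of $v$. By \eqref{gronwall}, \eqref{Gn} and Lemma~\ref{apriori} with
$g=Q_ng_n$,
\begin{equation}\label{uniform}
 \max\big\{E(\Lambda^n_{s,t})^p,\ E\|\nabla X^n_{s,t}\|^{p-1}\big\}
 \le1+\frac{p-1}\theta\,\Gamma\qquad\text{for }|t-s|\le\theta/p .
\end{equation}

The heart of the proof is the construction of approximate first integrals of $v$.

\begin{lemma}\label{key}
Let $2\le q<\infty$, $i\in\mathbb N$ and $\eps>0$, and let $J\subset I$ be an
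interval with endpoints $s,t$ and length at most $\theta/(2q+1)$. There exist
$N\in\mathbb N$ and measurable maps $f:W\to\mathbb R$,
$\xi\in L^{2q}(J\times W;W_N)$ and $R\in L^q(J\times W)$, with $\|R\|_q\le\eps$,
such that for every path $Y_r=Y_s+\int_s^r\dot Y_\sigma\,d\sigma$ in $W$
\begin{equation}\label{first}
 Y^i_t-f(Y_s)=\int_s^t\Big\{R_r(Y_r)
 +\big\lip\xi_r(Y_r),\dot Y_r-v_r(Y_r)\big\rip\Big\}\,dr .
\end{equation}
\end{lemma}
{\bf Proof of the Lemma}: For $n\ge i$ put
\[
 f^n_r=\lip e_i,X^n_{r,t}\circ\pi_n\rip,\qquad\xi^n_r=\nabla f^n_r,\qquad
 R^n=\lip\xi^n,v-v_n\rip .
\]
The $i$-th coordinate of \eqref{AG}, for the path $\pi_nY$, is precisely
\eqref{first} for the triple $(f^n_s,\xi^n,R^n)$. Since \eqref{first} is preserved
under convex combinations of triples, it suffices by (c) to show that
$\xi^n\in L^{2q}$ and that $R^n\to0$ weakly in $L^q(J\times W)$.

As $|z^i|\le C\|z\|_Z$, we have $\|\xi^n_r\|_*\le C\|\nabla X^n_{r,t}\|$. By
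\eqref{uniform} with $p=2q+1$, the functions $\|\xi^n\|_*$ are thus bounded in
$L^{2q}(J\times W)$. Write
\[
 R^n=M^n+(\xi^n,E_n\pi_nv-v_n)_H,\qquad M^n=\lip\xi^n,v-E_nv\rip .
\]
The last term of $R^n$ tends to $0$ in $L^q$ by \eqref{choice}. The vector
$\xi^n_r$ depends only on $\pi_n\om$, so it is a constant under $E_n$. Hence (b)
and \eqref{scalar} give
\[
 E_nM^n_r=0,\qquad E_n|M^n_r|^q\le C\,\|\xi^n_r\|_*^q\,E_ng_{n,r}^q .
\]
By the second relation and the Cauchy--Schwarz inequality, $M^n$ is bounded in
$L^q(J\times W)$. By the first, it is orthogonal to every bounded function of
$(r,\pi_k\om)$ as soon as $n\ge k$. Such functions are dense in the dual of $L^q$,
so $M^n\to0$ weakly. \qed

\noindent{\it Convergence.}
Assume for the moment that $|I|\le\theta/5$. By \eqref{uniform} there is a $K$
such that $\|\Lambda^m_{s,t}\|_2\le K$ for all $m,s,t$, and therefore
\begin{equation}\label{comp}
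 E|\phi(T^m_{s,t})|\le K\|\phi\|_2 .
\end{equation}
Apply Lemma~\ref{key} with $q=2$ to the paths $Y_r=T^m_{s,r}(\om)$, for which
$\dot Y_r=v_{m,r}(Y_r)$. By \eqref{comp},
\[
 E\big|\lip e_i,T^m_{s,t}\rip-f\big|
 \le K|I|^{1/2}\big(\eps+\|\lip\xi,v_m-v\rip\|_2\big).
\]
The last norm tends to $0$ as $m\to\infty$, because $\xi$ has finitely many
coordinates, each in $L^4$. Since $\eps$ is arbitrary, every coordinate of
$T^m_{s,t}$ is Cauchy in $L^1(\mu)$. By \eqref{comp} and (a),
$E\|T^m_{s,t}-\pi_kT^m_{s,t}\|_W\to0$ as $k\to\infty$, uniformly in $m$. Thus
$T^m_{s,t}$ converges in $L^1(\mu;W)$ to a limit $T_{s,t}$, which by (d) may be
taken jointly measurable. The convergence holds in $L^2(\mu;W)$ as well, since
\eqref{comp} bounds $E\|T^m_{s,t}\|_W^3$.

\medskip\noindent{\it The limit is a flow.}
The bound \eqref{comp} passes to $T_{s,t}$ for bounded continuous $\phi$. Hence
(iii) holds with $\|\Lambda_{s,t}\|_2\le K$, and $T_{s,t}$ satisfies \eqref{comp}
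for all $\phi$. Approximating $\phi$ in $L^2$ by bounded continuous maps, we see
that for real or $W$-valued maps
\begin{equation}\label{limit}
 \phi_m\to\phi\ \text{ in }L^2\quad\Longrightarrow\quad
 \phi_m(T^m_{s,t})\to\phi(T_{s,t})\ \text{ in }L^1 .
\end{equation}
By dominated convergence, the same is true in $L^2$ and $L^1$ of $dt\times\mu$
when the maps depend on $t$. We use this three times.

First, taking for $\phi_m$ the maps $T^m$ themselves gives (ii). Next,
$\phi_m=\delta v_m$ shows that $\Lambda^m_{s,t}$ converges in probability to the
right hand side of \eqref{density}. Being bounded in $L^2$, it converges in $L^1$,
and \eqref{density} follows. Finally, $\phi_m=\pi_kv_m$ gives
\[
 \pi_kT_{s,t}=\pi_k\om+\int_s^t\pi_kv_r(T_{s,r})\,dr\qquad\text{a.s.}
\]
To remove $\pi_k$, let $L=\int_I|\delta v_r(T_{s,r})|\,dr$, which is a.s. finite.
By \eqref{weight}, $E\,e^{-L}\int_I\phi_r(T_{s,r})\,dr\le\|\phi\|_1$ for
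$\phi\ge0$. With $\phi=\|v\|_W$ this shows that $v$ is integrable along almost
every path. With $\phi=\|v-\pi_kv\|_W$ it shows that the integrals above converge
in probability as $k\to\infty$. In view of (a) and (iii), the equation in (i)
holds a.s. for each $s,t$. Replacing $T_{s,t}$ by the right hand side of that
equation, we obtain (i) by Fubini's theorem.

A general $I$ is divided into finitely many intervals of length at most
$\theta/5$, and $T_{s,t}$ is defined by composing their flows across the division
points between $s$ and $t$. The maps involved preserve null sets, and densities
compose by the rule
$\Lambda_{r,t}=\Lambda_{s,t}\cdot(\Lambda_{r,s}\circ T_{t,s})$. So (i)--(iii) and
\eqref{density} persist. Lemma~\ref{apriori} with $g=|\delta v|$ now gives
\eqref{bound}, and in particular $T$ is regular.

\medskip\noindent{\it Uniqueness.}
Let $S$ be another regular flow. Choose $p\in(1,2]$ such that the densities of
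both flows are bounded in $L^p$ for small $|t-s|$, and apply Lemma~\ref{key} with
$q=p/(p-1)$. Along the trajectories of either flow the second term in the
integrand of \eqref{first} vanishes. Thus, for $|t-s|$ below a threshold
independent of $i$ and $\eps$, H\"older's inequality gives
\[
 E|S^i_{s,t}-T^i_{s,t}|
 =E\Big|\int_s^t\big\{R_r(S_{s,r})-R_r(T_{s,r})\big\}\,dr\Big|\le C\eps .
\]
So $S_{s,t}$ and $T_{s,t}$ have the same coordinates, and they agree a.s. by (a)
and (iii). By (ii) this extends to all $s,t$, and the theorem is proved. \qed

\section{The need for the two amendments}\label{examples}

In both examples the basis is $e_0,e_1,\dots$, we write $y=x_0$, and $W$ is the
completion of $H$ under $\|\om\|_W^2=\sum_k\la_k^2x_k^2$, for weights $\la_k>0$
with $\sum\la_k^2<\infty$. The $\pi_n$ are then orthogonal projections in $W$. In
particular, every integrable field is representable.

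\subsection*{I.\ Two different norms}

In the estimate which follows Lemma~5.5 of \cite{MZ}, the $L(W)$ norm of
$\pi_n\nabla u\,\pi_n$ is bounded by its $L(H)$ norm. The next result shows that
this step cannot be repaired.

\begin{proposition}\label{ex1}
There is a decomposable field satisfying \eqref{mixed}, with $t\mapsto v_t$ a.s.
continuous, which generates no flow.
\end{proposition}
\pf Take $\la_k=2^{-6k}$. For $k\ge5$ let $\sigma_k$ be smooth, odd and
$2^k$-periodic, with $\sigma_k(z)=z$ for $|z|\le2^{k-1}-1$ and
$|\sigma_k|+|\sigma_k'|\le C2^k$. The sawtooth $s_k(y)=\sigma_k(y/\la_k)$ satisfies
\begin{equation}\label{saw}
 s_k(y+\la_k)-s_k(y)=1\qquad\text{for }y\notin N_k,
\end{equation}
where $N_k=\{y:{\rm dist}(y/\la_k,\,2^{k-1}+2^k\mathbb Z)<2\}$. This set has period
$2^{-5k}$ and occupies the fraction $2^{2-k}$ of each period. Put
$\alpha_k=4^k(\la_k-\la_{k+1})\le2^{-4k}$.

Let $I=[0,b]$, where $[0,b)$ is made up of consecutive stages $k=5,6,\dots$, and
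set $v_b=0$. Stage $k$ consists of three intervals of length $2^{-k}$, on which
$v_t$ equals, respectively,
\begin{equation}\label{shears}
 -\beta(t)\alpha_ks_k(y)\,e_k,\qquad\beta(t)4^{-k}x_k\,e_0,\qquad
 \beta(t)\alpha_ks_{k+1}(y)\,e_k .
\end{equation}
On each interval $\beta$ is the tent function of height $2^{k+1}$, whose integral
is $1$. During stage $k$ we have $\|v_t\|_W\le C2^{-k}(1+|x_k|)$. Hence $v$ is
integrable, and $t\mapsto v_t$ is a.s. continuous on $I$.

We check \eqref{mixed}. On the middle interval take $u=v$ and $B=0$. On the other
two, $v_t=f(y)e_k$, where $f$ and its primitive $F$ with $F(0)=0$ satisfy
$|f|+\la_k|f'|+|F|/\la_k\le C$, uniformly in $k$ and $t$. There we take
\[
 u=F(y)(y\,e_k-x_ke_0),\qquad B=x_kF(y)\,e_0+\big(f(y)-yF(y)\big)e_k .
\]
Since $\delta(\phi e_j)=x_j\phi-\partial_j\phi$, we find $\delta u=x_kf(y)$ and
$\delta B=0$. Moreover,
\begin{align*}
 \|\nabla u\|_{L(H)}&\le|F|+|f|(|y|+|x_k|),\\
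 \|\nabla B\|_{L(W)}&\le|x_kf|+|F|/\la_k+\la_k|f'-F-yf| .
\end{align*}
Each $u_t$ and $B_t$ is a smooth function of two coordinates, and lies in the
required Sobolev space. Throughout stage $k$, the quantities
$\|\nabla u\|_{L(H)}$, $|\delta u|$ and $\|\nabla B\|_{L(W)}$ are at most
$C(1+|y|)(1+|x_k|)$. So \eqref{mixed} holds for small $\theta$.

The fields \eqref{shears} are shears, so every $\om$ has a unique trajectory on
$[0,b)$. Let $y_k$ be its $0$-th coordinate at the start of stage $k$. Then
$y_5=y$ and
\[
 y_{k+1}=y_k+4^{-k}\big(x_k-\alpha_ks_k(y_k)\big),
\]
with $x_k$ independent of $y_k$. Given $y_k$, the variable $y_{k+1}$ is therefore
normal, with a standard deviation larger than the period of $N_{k+1}$. A normal
density $\gamma$ satisfies $\sum_j\gamma(z+jP)\le1/P+\max\gamma$, by unimodality,
and this is at most $2/P$ if $P$ does not exceed the standard deviation. It
follows that $\mu(y_k\in N_k)\le2^{3-k}$ for all $k\ge5$. Thus, with probability
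at least $1/2$, $y_k\notin N_k$ for every $k\ge5$.

For such an $\om$, subtract its trajectory from that of $\om+\la_5e_0$. By
\eqref{saw} and induction, the three shears of stage $k$ transform the difference
as follows:
\[
 \la_ke_0\ \longmapsto\ \la_ke_0-\alpha_ke_k\ \longmapsto\
 \la_{k+1}e_0-\alpha_ke_k\ \longmapsto\ \la_{k+1}e_0 .
\]
Suppose that a flow $T$ exists. By the Cameron--Martin theorem, an almost sure
property holds a.s. at $\om+\la_5e_0$ too. Since the trajectories of $T$ are
continuous at $b$, we get $T_{0,b}(\om+\la_5e_0)=T_{0,b}(\om)$ with probability at
least $1/2$. This contradicts $T_{b,0}\circ T_{0,b}={\rm id}$ a.s. \qed

\subsection*{II.\ Flows which are not regular}

\begin{proposition}\label{ex2}
There is a bounded continuous field on $I\times W$, decomposable with $B=0$ and
satisfying \eqref{mixed}, which generates two different flows.
\end{proposition}
\pf Let $I=[0,2]$. Choose smooth functions $\phi_k:\mathbb R\to[0,1]$, $k\ge1$,
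supported in $(0,1)$, such that
\[
 \phi_1\not\equiv0,\qquad\phi_{k+1}=1\ \text{ on }{\rm supp}\,\phi_k',\qquad
 \sum_k{\rm leb}({\rm supp}\,\phi_k)<\infty .
\]
This is done inductively, by confining the variation of $\phi_k$ to finitely many
intervals of total length less than $2^{-k}$. Let $\chi$ be smooth, equal to $0$
on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. For numbers $\rho_k\ge1$
to be chosen, put
\[
 v_t(\om)=\sum_{k\ge1}\rho_k\,\phi_k'(t-y)\,\chi(x_{k+1}/\rho_{k+1})\,e_k,
 \qquad A_k=\{|x_k|>\rho_k/4\}.
\]
The $H$ norm of the $k$-th term, the Hilbert--Schmidt norm of its gradient and the
modulus of its divergence add up to at most $G_k1_{A_{k+1}}$. Here
$G_k=C_k(1+|x_k|)$, with $C_k$ independent of $t$ and $\rho_{k+1}$. Take
$\rho_1=1$ and, successively, $\rho_{k+1}$ so large that
$\mu(A_{k+1})\,Ee^{G_1+\dots+G_k}\le2^{-k}$. Almost surely only finitely many
$A_k$ occur, and by considering the last one we find
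\[
 E\exp\sum_kG_k1_{A_{k+1}}\le1+\sum_k\mu(A_{k+1})\,Ee^{G_1+\dots+G_k}\le2 .
\]
Hence $v_t\in\DD_{1,1}(H)\cap\dom_1\delta$, and \eqref{mixed} holds with $u=v$,
$B=0$ and $\theta=1$. Now choose the weights so that
$\sum_{k\ge1}\la_k(1+\rho_k\sup|\phi_k'|)<\infty$. The series then converges
uniformly in $W$, and $v$ is bounded and continuous.

Along any solution of the differential equation $y$ is constant. For
$j\in\{0,1\}$, say that a solution on $I$ has type $j$ if, for all large $k$,
$x_k(t)-j\rho_k\phi_k(t-y)$ is a constant of modulus at most $\rho_k/4$. Fix $s$.
By the Borel--Cantelli lemma, for a.e. $\om$ there is a $K$ such that
\begin{equation}\label{good}
 \om\notin A_k\quad\text{and}\quad\phi_k(s-y)=0\qquad\text{for all }k\ge K .
\end{equation}
The functions $x_k(t)=x_k+j\rho_k\phi_k(t-y)$, $k\ge K$, then solve the equations
with index $k\ge K$, because $\chi(x_{k+1}(t)/\rho_{k+1})=j$ whenever
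$\phi_k'(t-y)\ne0$. The coordinates $K-1,\dots,1$ are determined in turn by
integration. There is thus exactly one solution of type $j$ which equals $\om$ at
time $s$. Call it $T^j_{s,t}(\om)$. It satisfies (i).

Consider the set on which \eqref{good} holds both for $s$ and for $t$, with a
given $K$. On it, $T^j_{s,t}$ only adds to each $x_k$, $1\le k<K$, a smooth
function of $y,x_{k+1},\dots,x_{K-1}$. Such a triangular map is nonsingular, and
these sets exhaust $W$ up to a null set. This proves (iii), and (ii) follows from
the uniqueness of the solution of type $j$.

Finally, with positive probability $0<y<1$ and no $A_k$ occurs. On this event
\eqref{good} holds with $s=0$ and $K=1$. The coordinate $x_1$ is then constant
along $T^0_{0,t}$, but equals $x_1+\phi_1(t-y)$ along $T^1_{0,t}$. Since the
trajectories are continuous, the two flows differ. \qed

\end{document}
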